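\documentclass{statsoc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\title[Regular Eigenshapes]{Regular Eigenshapes for a Composite Number of Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The shapes of $N$ labelled points in the plane are the rays of a Hilbert space of dimension $N-1$. In the cyclotomic basis of this space only $\varphi(N)$ eigenshapes are regular $N$-gons, and this can be an arbitrarily small proportion. It is shown that, for almost every $N$, there is an orthonormal basis in which all but $o(N)$ eigenshapes are regular. The same holds whenever $\varphi(N)/N\to0$, and a fixed positive proportion can be attained for every $N$. For prime powers there are fewer than $\sqrt N$ exceptions. Finally, every $N$ admits a complete basis of congruent, nondegenerate shapes that are asymptotically regular.
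\end{abstract}

\section{Planar shapes and their eigenstates}

Following Kendall (1984), regard $N$ labelled points in the plane as complex numbers, with their centroid at the origin. They form a vector in
\[
{\mathcal H}_N=\{x\in\C^N : x_1+\cdots+x_N=0\}.
\]
Rotations and dilations multiply this vector by a scalar, so a shape is a ray in ${\mathcal H}_N$. Brody (2003) interpreted such rays as pure quantum states, and the members of an orthogonal basis as \emph{eigenshapes}. Normalising factors play no part here and will be omitted.

Write $\zeta_n=\exp(2\pi{\rm i}/n)$, and let $\mu_n$ be the group of $n$th roots of unity. A \emph{regular $N$-gon} is a vector whose coordinates list $\mu_N$ in some order. Brody's eigenshapes are the vectors
\[
(1,\zeta_N^k,\zeta_N^{2k},\ldots,\zeta_N^{(N-1)k}),\qquad 1\le k\le N-1,
\]
which also underlie the Fourier analysis of polygons (Schoenberg 1950). The $k$th is regular if $k$ is prime to $N$, and has coincident vertices otherwise. Brody concluded that a basis of regular polygons requires $N$ to be prime. His argument, however, examines only this one basis.

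Let $r(N)$ be the largest number of mutually orthogonal regular $N$-gons. Any such family extends to a basis, so $r(N)$ is the largest possible number of regular eigenshapes. For $N\ge2$ we have
\[
\varphi(N)\le r(N)\le N-1,
\]
where $\varphi$ is Euler's function. I know of no better general lower bound in the literature. The ratio $\varphi(N)/N$ is at most $\frac12$ for even $N$, and tends to zero along the factorials. The results below show that for most $N$ nearly all of this loss can be avoided.

\begin{thm}\label{main}
{\rm (a)} There is an absolute constant $K$ such that, for every $N\ge3$,
\[
r(N)\ge\Bigl(1-K\delta\log\frac2\delta\Bigr)N,\qquad\text{where }\ \delta=\frac{\varphi(N)}N .
\]
In particular, $r(N)/N\to1$ whenever $\varphi(N)/N\to0$, and $r(N)/N$ is bounded below by a positive absolute constant.

{\rm (b)} For every $\varepsilon>0$, the integers $N$ with $r(N)\ge(1-\varepsilon)N$ have natural density one.
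\end{thm}

\begin{thm}\label{pp}
If $N=p^k$ with $p$ prime, then $r(N)\ge N-p^{\lfloor k/2\rfloor}\ge N-\sqrt N$. These $N-p^{\lfloor k/2\rfloor}$ polygons can be chosen within an orthogonal basis of ${\mathcal H}_N$ all of whose coordinates lie in $\mu_N$.
\end{thm}

\begin{thm}\label{near}
For every $N\ge3$ there is an orthogonal basis of ${\mathcal H}_N$ consisting of relabellings of one configuration of $N$ distinct points. These points can be matched with the vertices of a regular polygon of unit circumradius so that each lies within $N^{-1/2+o(1)}$ of its vertex.
\end{thm}

The methods come from the theory of Hadamard matrices. Craigen (1995) placed complementary sequences (Golay 1961) on disjoint symmetric supports and joined them by means of anticommuting elements. Butson (1962) used quadratic Gauss sums to produce a minus sign from roots of unity of odd order, a device developed further by de Launey \& Dawson (1994). Correcting inner products by a border goes back to Paley (1933); Egan {\em et al}. (2026) survey recent constructions with borders constant on cosets. The additional step for Theorem~\ref{main} is to use three odd primes at once, so that no divisibility condition remains on the number of nonzero entries in a row.

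\section{Hexagon and octagon eigenshapes}

A complete regular basis does not exist for hexagons, nor for any $N=2p$ with $p$ an odd prime. To see this, write each coordinate as $\pm\zeta_p^j$. A regular $2p$-gon has $p$ minus signs, so the coordinatewise ratio of two of them has an even number. The $2p$ signs of the ratio therefore have a sum congruent to $2$ modulo $4$.

If the polygons are orthogonal, every power of $\zeta_p$ has the same total coefficient in their inner product. The sum of the signs is then divisible by $p$, and so equals $\pm2p$. Thus all members of an orthogonal family split the labels into the same two halves. Each half has its centroid at the origin, whence $r(2p)\le2p-2$.

Octagons, on the other hand, show that $\varphi(N)$ can be exceeded. The following rows give exponents of $\zeta_8$:
\[
\begin{array}{cccc|cccc}
0&4&2&6&1&5&7&3\\
2&6&0&4&7&3&1&5\\
0&2&6&4&1&7&3&5\\
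2&0&4&6&7&1&5&3\\
0&6&4&2&1&3&5&7\\
2&4&6&0&7&5&3&1\\ \hline
0&0&0&0&4&4&4&4
\end{array}
\]
They form an orthogonal basis with six regular octagons, whereas the cyclotomic basis has four. The next section explains the table.

\section{Construction for prime powers}

To prove Theorem~\ref{pp} we use affine maps of a finite field, as in the construction of orthogonal Latin squares (Bose 1938). First let $k=2j-1$. Put $d=p^j$ and $n=p^{j-1}$, so that $N=dn$. Identify the additive group of the field $\F_d$ with $\F_p\times V$, where $V=\F_p^{j-1}$, and fix a bijection $\nu:V\to\{0,\ldots,n-1\}$. For $\xi\in V$ and $y=(y_0,y_1)\in\F_d$, set
\[
w_\xi(y)=\zeta_d^{\nu(y_1)}\zeta_p^{\,y_0+\xi\cdot y_1}.
\]
Each $w_\xi$ is a bijection from $\F_d$ to $\mu_d$. The sum $\sum_\xi w_\xi(y)\overline{w_\xi(y')}$ equals $n\zeta_p^t$ if $y-y'=(t,0)$, and vanishes if $y-y'$ is not of this form.

For $a\in\F_d\setminus\{0\}$ and $b\in\{0\}\times V$, define a vector with coordinates indexed by $V\times\F_d$:
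\[
h_{a,b}(\xi,y)=\zeta_N^{\nu(\xi)}\,w_\xi(ay+b).
\]
Its $n$ blocks list the $n$ cosets of $\mu_d$ in $\mu_N$, so it is a regular $N$-gon. The inner product of $h_{a,b}$ and $h_{a',b'}$ is
\[
n\sum_{t\in\F_p}\zeta_p^t\;\#\{y:(a-a')y+b-b'=(t,0)\}.
\]
If $a\ne a'$, every count is one. If $a=a'$ and $b\ne b'$, every count is zero. We therefore have $(d-1)n=N-n$ orthogonal polygons.

For even $k$, take each polygon $h$ constructed for $N/p$. For each $f\in\F_p$, concatenate the vectors $\zeta_N^x\zeta_p^{fx}h$, $x=0,\ldots,p-1$. Since $p$ divides $N/p$, these are regular $N$-gons. They are mutually orthogonal, and there are $N-p^{k/2}$ of them.

In both cases the coordinates fall into $p^{\lfloor k/2\rfloor}$ blocks, on each of which every polygon sums to zero. The basis is completed by the nonconstant Fourier vectors of length $p^{\lfloor k/2\rfloor}$, with each coordinate repeated along a block. This proves Theorem~\ref{pp}.

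If $N_1$ and $N_2$ are coprime, the tensor product of a regular $N_1$-gon and a regular $N_2$-gon is a regular $N_1N_2$-gon. Hence, for every $L$,
\begin{equation}\label{product}
\frac{r(L)}L\ \ge\ \prod_{p^k\| L}\bigl(1-p^{-\lceil k/2\rceil}\bigr)\ \ge\ 1-\sum_{p^k\| L}p^{-\lceil k/2\rceil}.
\end{equation}
For squarefree $L$ the product is still $\varphi(L)/L$, so a different construction is needed.

\section{Assembly of larger polygons}

A regular $DL$-gon is a union of $D$ rotated regular $L$-gons. The choice of these pieces can be recorded in a matrix. Call a matrix a \emph{$D$-array over $\mu_m$} if
\begin{itemize}
\item its entries lie in $\mu_m\cup\{0\}$;
\item its rows are mutually orthogonal;
\item its columns are divided into $D$ classes, called \emph{sites}, and each row has exactly one nonzero entry in each site.
\end{itemize}

\begin{lem}\label{assemble}
Suppose there is a $D$-array over $\mu_m$ with $R$ rows and $C$ columns. If $m$ divides $L$ and $N=DL$, then
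\[
\frac{r(N)}N\ge\frac RC\Bigl(\frac{r(L)}L-\frac CL\Bigr).
\]
\end{lem}

\pf Label the sites $0,\ldots,D-1$, and put $q=\lfloor r(L)/C\rfloor$. Take $q$ copies of the array for each of the $D$ cyclic shifts of the labels. In all, exactly $qC\le r(L)$ columns carry any given label. Assign to these columns distinct members of an orthogonal family of regular $L$-gons.

A row of any copy now gives a vector with $D$ blocks. Its $j$th block is $\zeta_N^j\,\eta\,v$, where $\eta$ is the nonzero entry in the site labelled $j$, and $v$ is the polygon assigned to the column of that entry. Since $\eta\in\mu_L$, this block lists $\zeta_N^j\mu_L$. The vector is therefore a regular $N$-gon.

Vectors from different copies are orthogonal block by block. Within one copy, the inner product of two vectors is $L$ times that of their rows. Hence $r(N)\ge DRq$, which gives the bound. \done

We need arrays that are almost square. A prime factor $p$ of $m$ may cost $1/p$ in (\ref{product}), so these primes must be large. In particular, the entry $-1$ is unavailable. The next two sections prove the following statement.

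\begin{prop}\label{array}
There is an absolute constant $D_0$ with the following property. Let $m=p_1p_2p_3$, where the $p_i$ are distinct primes in $[5,z]$, and let $D\ge\max(D_0,{\rm e}^z)$. Then there is a $D$-array over $\mu_m$ with $R$ rows and $C$ columns, where
\[
C\le\Bigl(1+\frac1{\log D}\Bigr)R\qquad\text{and}\qquad\log C=O(z^3\log D).
\]
\end{prop}

All implied constants are absolute. We shall twice use the fact that, for a prime $p\in[5,z]$, an integer in $[0,D]$ is a sum of at most $z\log D$ powers of $p$. This follows from its expansion in base $p$.

\section{Anticommutation from Gauss sums}

Let $\Gamma$ be a finite abelian group, written additively. Elements of the commutative ring $\C[\Gamma]$ are written $X=\sum x_g[g]$, with $X^*=\sum\bar x_g[-g]$. For a subgroup $H$, put $\widehat H=\sum_{g\in H}[g]$. A set $S\subseteq\Gamma$ is \emph{symmetric} if $S=-S$.

Call a matrix over $\C[\Gamma]$ \emph{flat on $S$} if all its nonzero coefficients lie in $\mu_m$ and, in each row, the entries have disjoint supports with union $S$. Ring elements count as $1\times1$ matrices. Suppose $A$ and $B$ are flat on $S$ and $T$. If they have the same size and $S\cap T$ is empty, then $A+B$ is flat on $S\cup T$. If the sums $s+t$ are all distinct, then $A\otimes B$ is flat on $S+T$.

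Let $p\ge5$ be a prime dividing $m$, and identify a subgroup of order $p$ with $\F_p$. For $\alpha\ne0$ put
\[
f_\alpha=\sum_{x\in\F_p}\zeta_p^{-x^2/\alpha}[x].
\]
Completing the square shows that the character $[x]\mapsto\zeta_p^{2\xi x}$ sends $f_\alpha$ to $\chi(\alpha)G\zeta_p^{\alpha\xi^2}$. Here $\chi$ is the quadratic character, and the Gauss sum $G=\sum_x\zeta_p^{-x^2}$ has $|G|^2=p$. Thus $f_\alpha f_\alpha^*=p$.

Choose a nonresidue $\alpha\ne-1$, and put $a=f_1$, $b=f_\alpha$ and $e=f_{(1+\alpha)/2}$. The character values give $ab+e^2=0$. Multiplying by $b^*e^*/p$, we obtain $ae^*+eb^*=0$. Now set
\[
U=\begin{pmatrix}a&0\\0&b\end{pmatrix},\quad
V=\begin{pmatrix}0&e\\e&0\end{pmatrix},\quad
Y=\begin{pmatrix}0&U\\U^*&0\end{pmatrix},\quad
Z=\begin{pmatrix}0&V\\V^*&0\end{pmatrix}.
\]
Then $UV^*+VU^*=U^*V+V^*U=0$. The $4\times4$ matrices $Y$ and $Z$ are Hermitian and flat on $\F_p$, and
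\begin{equation}\label{pauli}
Y^2=Z^2=pI,\qquad YZ+ZY=0.
\end{equation}
They behave like two Pauli matrices, although their coefficients have odd order.

\begin{lem}\label{merge}
Suppose at most $2^h$ elements $X_k\in\C[\Gamma_0]$ are flat on disjoint symmetric sets with union $S$. Then there is a Hermitian matrix $A$ over $\C[\Gamma_0\oplus\F_p^h]$, of size $8^{2^h}/4$ and flat on $S+\F_p^h$, such that
\[
A^2=p^h\Bigl(\sum_kX_kX_k^*\Bigr)I.
\]
\end{lem}

\pf Add zeros until there are $2^h$ elements. For $h=0$ take the matrix with rows $(0,X_1)$ and $(X_1^*,0)$. For $h>0$, apply induction to the two halves of the list, using the same subgroup $\F_p^{h-1}$, to obtain $A'$ and $A''$. With $Y$ and $Z$ on the last factor $\F_p$, put
\[
A=A'\otimes I\otimes Y+I\otimes A''\otimes Z.
\]
The cross terms in $A^2$ cancel by (\ref{pauli}). The size and the support are as stated. \done

The next lemma covers a long interval with few elements.

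\begin{lem}\label{cover}
Let $u$ be odd, and let $v$ be a sum of $s$ powers of $p$. Let $B$ consist of $p^2v$ consecutive integers in $[1,(u-1)/2]$, and put $S=B\cup(-B)\subseteq\Z_u$. There are $p^2s$ elements $X\in\C[\Z_u\oplus\F_p]$, flat on disjoint symmetric sets with union $S+\F_p$, such that $\sum XX^*=p|S|$.
\end{lem}

\pf By subdividing $B$ we may assume $v=p^j$. Let $t$ be the ring element corresponding to $1\in\Z_u$. We use polyphase complementary sequences (cf. Frank 1980), defined for $0\le a<p$ by
\[
P_a^{(0)}=1,\qquad P_a^{(l+1)}=\sum_{b=0}^{p-1}\zeta_p^{ab}\,t^{bp^l}P_b^{(l)}.
\]
By induction, $P_a=P_a^{(j)}$ is flat on $\{0,\ldots,p^j-1\}$, and $\sum_aP_aP_a^*=p^{j+1}$.

For $b\in\F_p$ put $e_b=\sum_{x\in\F_p}\zeta_p^{bx}[x]$. Then $e_b^*=e_b$, $e_b^2=pe_b$, $\sum_be_b=p$, and $e_be_{b'}=0$ for $b\ne b'$. Divide $B$ into $p^2$ intervals of length $p^j$, indexed by the pairs $(a,b)$. Let $P_{ab}$ be the translate of $P_a$ supported on the corresponding interval, and set
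\[
X_{ab}=e_bP_{ab}+e_{b+1}P_{ab}^*.
\]
These elements are flat on sets of the required kind, and
\[
\sum_{a,b}X_{ab}X_{ab}^*=\sum_{a,b}p\,(e_b+e_{b+1})P_aP_a^*=2p^{j+3}=p|S|,
\]
as claimed. \done

\section{Construction of general arrays}

We now prove Proposition~\ref{array}. We first build a square matrix whose rows are orthogonal except within certain cosets, and then correct it with a narrow border. Subscripts $i$ are read modulo $3$.

\medskip\noindent{\em The parameters.}
Choose the even integer $c$ with
\begin{equation}\label{c}
16z^3\log D\le2^c<64z^3\log D.
\end{equation}
Put $E_i=\F_{p_i}^c$, $M=m^c$ and $M_i=M/|E_i|$. The six integers $p_{i+1}^2M$ and $p_{i+1}^2(M+M_i)$ have no common prime factor. Indeed, such a factor would be some $p_i$, which does not divide $p_{i+1}^2(M+M_i)$.

Modulo the least of these six integers, say $a$, every residue is a sum of fewer than $a$ of them, repetitions being allowed. None exceeds $2z^2M$, so every integer at least $4z^4M^2$ is a nonnegative integer combination of them. Since $z\le\log D$, we have $\log(z^4M^2)=O((\log\log D)^2)$. Choose $\theta\in\{0,1\}$ to make $D-M-\theta M_1$ even. If $D_0$ is large enough, there are therefore integers $v_i,w_i\ge0$ with
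\[
D=M+\theta M_1+2\sum_ip_{i+1}^2\bigl(v_iM+w_i(M+M_i)\bigr).
\]

Put $u=1+2\sum_ip_{i+1}^2(v_i+w_i)$. Divide $\{1,\ldots,(u-1)/2\}$ into six intervals, of lengths $p_{i+1}^2v_i$ and $p_{i+1}^2w_i$. Adjoin their negatives to obtain sets $S_i$ and $T_i$, respectively. Add $0$ to $S_1$ if $\theta=0$, and to $T_1$ if $\theta=1$. The six sets partition $\Z_u$, and
\begin{equation}\label{D}
D=uM+b_1+b_2+b_3,\qquad b_i=|T_i|M_i.
\end{equation}
We work in $\Gamma=\Z_u\oplus E_1\oplus E_2\oplus E_3$, of order $uM$. Fix splittings $E_i=H_i\oplus F_i$ and $H_i=F_i'\oplus\F_{p_i}^{c-2}$, where $F_i$ and $F_i'$ have order $p_i$.

\medskip\noindent{\em Three elements of $\C[E_i]$.}
Products of copies of $f_1$, one for each coordinate, give elements $g_i$ and $g_i'$. They are flat on $E_i$ and $H_i$, and satisfy $g_ig_i^*=|E_i|$ and $g_i'(g_i')^*=|H_i|$.

The third element is a spread construction of the type introduced by Dillon (1974); see also Ong \& Schmidt (2026). Regard $E_i$ as a plane over the field of order $q=p_i^{c/2}$. By (\ref{c}) we have $q>p_1p_2$, so $q+1$ is a nonnegative integer combination of $p_1$ and $p_2$. Using copies of $\mu_{p_1}$ and $\mu_{p_2}$, attach numbers $\tau_\ell\in\mu_m$ with sum zero to the $q+1$ lines $\ell$ through the origin. Then $\kappa_i=\sum_\ell\tau_\ell\widehat\ell$ is flat on $E_i\setminus\{0\}$. For distinct lines $\widehat\ell\,\widehat{\ell'}=\widehat E_i$, so
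\[
\kappa_i\kappa_i^*=q(q+\widehat E_i)-(q+1)\widehat E_i=|E_i|-\widehat E_i.
\]

\medskip\noindent{\em The square matrix.}
Fix $i$. Apply Lemma~\ref{cover}, with $p=p_{i+1}$, to cover $S_i+F_{i+1}'$ and $T_i+F_{i+1}'$. If the position $0$ occurs, cover it by the element $f_1$ on $F_{i+1}'$. The sums $\sum XX^*$ for the two sets are $p_{i+1}|S_i|$ and $p_{i+1}|T_i|$.

Replace each $X$ belonging to $S_i$ by $Xg_ig_{i+2}'$. Replace each $X$ belonging to $T_i$ by the two elements $X\kappa_ig_{i+2}'$ and $Xg_{i+2}'$. The new elements are flat on disjoint symmetric sets, and there are at most $3z^3\log D+2\le2^{c-2}$ of them. Apply Lemma~\ref{merge}, using the factor $\F_{p_{i+1}}^{c-2}$ of $H_{i+1}$. We obtain a Hermitian matrix $A_i$, flat on $(S_i\cup T_i)+E_i+H_{i+1}+H_{i+2}$, with
\[
A_i^2=(p_{i+1}p_{i+2})^{c-1}\Bigl(|S_i|\,|E_i|+|T_i|\bigl(|E_i|+1-\widehat E_i\bigr)\Bigr)I.
\]

Let $Y_i,Z_i$ be the pair (\ref{pauli}) on $F_i$. Form a tensor product with six factors, one for each $A_i$ and one for each pair $Y_i,Z_i$. Let each matrix act on its own factor, and put
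\[
W=A_1Y_2Z_3+A_2Y_3Z_1+A_3Y_1Z_2.
\]
The $i$th term is Hermitian and flat on $(S_i\cup T_i)+E_1+E_2+E_3$. Hence $W$ is flat on $\Gamma$. Any two terms share exactly one factor, on which one acts by $Y$ and the other by $Z$. They therefore anticommute, and (\ref{D}) gives
\begin{equation}\label{W}
WW^*=\sum_ip_{i+1}p_{i+2}A_i^2=\Bigl(D-\sum_ib_i\widehat E_i\Bigr)I.
\end{equation}

Expand $W$ into a complex matrix $W_0$, whose entry in row $(j,g)$ and column $(k,h)$ is the coefficient of $[h-g]$ in $W_{jk}$. Its size $R$ satisfies
\[
|\Gamma|\le R\le8^{3\cdot2^{c-2}}D.
\]
Assign column $(k,h)$ to the site $h\in\Gamma$. By flatness, each row has exactly one nonzero entry in each of these $uM$ sites.

Say that rows $(j,g)$ and $(j',g')$ are in the same \emph{$i$-class} if $j=j'$ and $g-g'\in E_i$. Let $J_i$ be the zero--one matrix of this equivalence relation. Equation (\ref{W}) becomes
\[
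W_0W_0^*=DI-b_1J_1-b_2J_2-b_3J_3.
\]

\medskip\noindent{\em The border.}
The number of $i$-classes is $n_i=R/|E_i|$, and $b_i\le uM_i\le n_i$. Write $b_i$ as a sum of at most $z\log D$ powers of $p_1$. For each summand $p_1^j$, form a block-diagonal matrix from $\lceil n_i/p_1^j\rceil$ copies of the character table of $\F_{p_1}^j$, and keep its first $n_i$ rows. This is a $p_1^j$-array, in which the site of a column is its position within its block.

Place these arrays side by side. The result is a $b_i$-array with $n_i$ rows and at most $n_iz\log D+b_i$ columns. Assign its rows to the $i$-classes, and append to each row of $W_0$ the row assigned to its class. This adds $b_i$ sites, and adds $b_iJ_i$ to the matrix of inner products.

After doing this for $i=1,2,3$, the rows are orthogonal, and there are exactly $D$ sites by (\ref{D}). Since $|E_i|\ge5^c\ge256z^6(\log D)^2$,
\[
C-R\le\frac{3(z\log D+1)}{5^c}\,R\le\frac R{\log D}.
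\]
Finally, $\log C=O(z^3\log D)$ by (\ref{c}) and the bound on $R$. Proposition~\ref{array} is proved.

\section{The proportion of regular eigenshapes}

It remains to factorise $N=DL$ so that the costly primes go into $D$. The facts about primes used below are in Hardy \& Wright (1979, chapters 18 and 22). Write $\lambda=\log\log N$. Mertens' theorem states that $\sum_{p\le x}1/p=\log\log x+{\rm const}+O(1/\log x)$. At most $\lambda^{-1}\log N$ prime factors of $N$ exceed $\log N$, so
\begin{equation}\label{mertens}
\sum_{p|N,\ p>x}\frac1p\le\log\frac\lambda{\log x}+O\Bigl(\frac1{\log x}\Bigr)\qquad(2\le x\le\log N).
\end{equation}

\begin{lem}\label{criterion}
There are absolute constants $\varepsilon_0\in(0,\frac15]$ and $K_0\ge4$ with the following property. Let $N\ge3$ and $K_0/\lambda\le\varepsilon\le\varepsilon_0$, and put $x=(\log N)^{\varepsilon/4}$. Suppose that, for some $z$, the integer $N$ has three distinct prime factors in $[1/\varepsilon,z]$ and at least $z$ distinct prime factors in $(z,x]$. Then $r(N)\ge(1-O(\varepsilon))N$.
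\end{lem}

\pf Let $m$ be the product of the three primes, and put $y=(\log N)^{1-\varepsilon}\ge x$. Define $D$ as a product over the prime powers $p^k\|N$ with $p\le y$ and $p\nmid m$. The factor is $p^k$ if $p^k\le y^3$, and $p$ otherwise. Put $L=N/D$, a multiple of $m$.

We have $D\ge z^z\ge\max(D_0,{\rm e}^z)$ if $\varepsilon_0$ is small enough. Proposition~\ref{array} therefore applies, and gives $R/C\ge1-1/z\ge1-\varepsilon$. Chebyshev's bound $\pi(y)=O(y/\log y)$ gives $\log D=O(y)$. Hence
\[
\log(DC)=O(z^3y)=O\bigl((\log N)^{1-\varepsilon/4}\bigr)=O({\rm e}^{-K_0/4}\log N).
\]
If $K_0$ is large enough, then $C/L=DC/N\le N^{-1/2}=O(\varepsilon)$.

Now consider the sum in (\ref{product}). The primes dividing $m$ contribute at most $3\varepsilon$. Any other prime $p\le y$ dividing $L$ has its $p$-part in $L$ greater than $y^2$, so these primes contribute at most $\pi(y)/y=O(1/\lambda)=O(\varepsilon)$. By (\ref{mertens}), the primes above $y$ contribute at most $-\log(1-\varepsilon)+O(1/\lambda)=O(\varepsilon)$. Thus $r(L)/L\ge1-O(\varepsilon)$, and Lemma~\ref{assemble} completes the proof. \done

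To prove Theorem~\ref{main}(a), take $\varepsilon=K_1\delta\log(2/\delta)$, where $K_1$ is a large absolute constant. We may assume $\varepsilon\le\varepsilon_0$, since otherwise the assertion is trivial for $K\ge K_1/\varepsilon_0$. By Landau's bound for $\varphi$, the product $\delta\lambda$ is bounded below by a positive constant. Hence $\varepsilon\ge K_0/\lambda$ when $K_1$ is large.

The sum of $1/p$ over all prime factors of $N$ is at least $\log(1/\delta)-1$. Those below $1/\varepsilon$ contribute at most $\log\log(1/\varepsilon)+O(1)$. By (\ref{mertens}), those above $x$ contribute at most $\log(1/\varepsilon)+O(1)$. The prime factors in $[1/\varepsilon,x]$ therefore contribute at least
\[
\log\frac{\varepsilon}{\delta\log(1/\varepsilon)}-O(1)\ \ge\ \log K_1-O(1)\ \ge\ 2.
\]
Let $z$ be the third smallest of them. The first three contribute less than $1$, so the others contribute more than $1$, and there are at least $z$ of them. Lemma~\ref{criterion} gives the required inequality.

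In particular, $r(N)\ge N/2$ whenever $\delta$ is below some absolute constant $\delta_0>0$. Otherwise $r(N)\ge\varphi(N)\ge\delta_0N$. This proves (a).

For (b), fix $\varepsilon\le\varepsilon_0$. Divisibility conditions at finitely many distinct primes are independent with respect to natural density, and $\sum1/p$ diverges. So, for fixed $a$ and $k$, the density of the integers with fewer than $k$ distinct prime factors in $(a,b]$ tends to zero as $b\to\infty$.

Given $\gamma>0$, choose $z$ so that, outside a set of density at most $\gamma$, every $N$ has three distinct prime factors in $[1/\varepsilon,z]$. Then choose $b$ so that, outside a further set of density at most $\gamma$, it has at least $z$ in $(z,b]$. All sufficiently large $N$ have $x\ge b$ and $K_0/\lambda\le\varepsilon$. The conclusion of Lemma~\ref{criterion} thus fails on a set of upper density at most $2\gamma$. Since $\gamma$ and $\varepsilon$ are arbitrary, (b) follows.

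\section{Congruent eigenshapes}

We turn to Theorem~\ref{near}. Put $n=N-1$. For $x\in\C^n$ with coordinate sum $s$, define
\[
\iota(x)=\Bigl(x_1-\beta s,\ \ldots,\ x_n-\beta s,\ -\frac s{\sqrt N}\Bigr),\qquad\beta=\frac{1-N^{-1/2}}n.
\]
Direct expansion shows that $\iota$ is an isometry onto ${\mathcal H}_N$. It commutes with cyclic shifts of the first $n$ coordinates.

The vectors $x$ of squared norm $n$ whose $n$ cyclic shifts are orthogonal form the torus
\[
x_j=n^{-1/2}\sum_{k=0}^{n-1}\theta_k\zeta_n^{jk},\qquad|\theta_k|=1.
\]
Each such $x$ has $|s|=\sqrt n$, and gives an orthogonal basis of relabellings of $\iota(x)$.

The sequence $x_j=\exp(\pi{\rm i}j(j+n)/n)$, of the kind studied by Chu (1972), has period $n$. The product $x_{j+k}\bar x_j$ equals $\zeta_n^{jk}$ times a phase independent of $j$. This shows both that $x$ lies on the torus and that
\[
\Bigl|\sum_{j=1}^nx_j^h\Bigr|^2\le n\gcd(h,n).
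\]
By the Erd\H{o}s--Tur\'an inequality (Kuipers \& Niederreiter 1974), the discrepancy of the $x_j$ over arcs of the circle is
\[
O\Bigl(\frac1n+\sum_{h=1}^n\frac1{hn}\Bigl|\sum_jx_j^h\Bigr|\Bigr)
=O\Bigl(\frac{\log n}{\sqrt n}\sum_{d|n}d^{-1/2}\Bigr)=N^{-1/2+o(1)}.
\]

Measure angles from the direction of $-s$, and sort the $x_j$ by angle. The $k$th angle differs from $2\pi k/N$ by at most $N^{-1/2+o(1)}$, for $1\le k\le n$. Also $|\beta s|\le n^{-1/2}$, and the last coordinate of $\iota(x)$ has angle zero and modulus $1-O(1/N)$. Thus $\iota(x)$ is as close to a regular polygon as claimed.

Finally, the difference of any two coordinates of $\iota(x)$ is a nonzero linear form in the $\theta_k$. Its zeros are nowhere dense in the torus. An arbitrarily small displacement along the torus therefore makes all $N$ points distinct, which proves Theorem~\ref{near}.

\section{Discussion}

Theorem~\ref{main} determines the order of magnitude of $r(N)$ for every $N$, and its asymptotic value for almost every $N$. The integers for which the cyclotomic basis is most degenerate, such as large factorials, are among those for which nearly all eigenshapes can be regular. By Theorem~\ref{near}, coincident vertices can always be avoided altogether.

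Two questions are not settled here. The first is whether $r(N)=N-1$ can hold for a composite $N$ in some basis; Section~2 excludes this only when $N$ is twice an odd prime. The second is whether $r(N)/N\to1$ without any exceptional set. Here too $N=2p$ is a natural test, since the bounds above give only $p-1\le r(2p)\le2p-2$.

\section*{References}

\begin{description}
\item Bose, R. C. (1938) On the application of the properties of Galois fields to the problem of construction of hyper-Graeco-Latin squares. {\em Sankhy\=a} {\bf 3}, 323--338.
\item Brody, D. C. (2003) Shapes of quantum states. arXiv:quant-ph/0306013.
\item Butson, A. T. (1962) Generalized Hadamard matrices. {\em Proc. Amer. Math. Soc.} {\bf 13}, 894--898.
\item Chu, D. C. (1972) Polyphase codes with good periodic correlation properties. {\em IEEE Trans. Inform. Theory} {\bf 18}, 531--532.
\item Craigen, R. (1995) Signed groups, sequences, and the asymptotic existence of Hadamard matrices. {\em J. Combin. Theory} A {\bf 71}, 241--254.
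\item de Launey, W. \& Dawson, J. E. (1994) An asymptotic result on the existence of generalised Hadamard matrices. {\em J. Combin. Theory} A {\bf 65}, 158--163.
\item Dillon, J. F. (1974) {\em Elementary Hadamard Difference Sets}. PhD thesis, University of Maryland.
\item Egan, R., Kotsireas, I. S., London, S. \& \'O Cath\'ain, P. (2026) Recent progress in the construction of Hadamard matrices. arXiv:2610.27175.
\item Frank, R. L. (1980) Polyphase complementary codes. {\em IEEE Trans. Inform. Theory} {\bf 26}, 641--647.
\item Golay, M. J. E. (1961) Complementary series. {\em IRE Trans. Inform. Theory} {\bf 7}, 82--87.
\item Hardy, G. H. \& Wright, E. M. (1979) {\em An Introduction to the Theory of Numbers}, 5th edn. Oxford University Press.
\item Kendall, D. G. (1984) Shape manifolds, Procrustean metrics, and complex projective spaces. {\em Bull. London Math. Soc.} {\bf 16}, 81--121.
\item Kuipers, L. \& Niederreiter, H. (1974) {\em Uniform Distribution of Sequences}. New York: Wiley.
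\item Ong, C. Y. \& Schmidt, B. (2026) Butson Hadamard matrices from pairs of Gauss sums. arXiv:2609.22754.
\item Paley, R. E. A. C. (1933) On orthogonal matrices. {\em J. Math. and Phys.} {\bf 12}, 311--320.
\item Schoenberg, I. J. (1950) The finite Fourier series and elementary geometry. {\em Amer. Math. Monthly} {\bf 57}, 390--404.
\end{description}

\end{document}
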